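\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,tikz}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}

\begin{document}

\title[An elementary proof of non-selection by smoothing]
{An elementary proof of non-selection by smoothing for transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Lellis and Giri showed that two smooth approximations of one bounded,
autonomous, divergence-free field in $\R^3$ can lead to different solutions of
the transport equation. We prove their theorem using only the flows of explicit
smooth fields. A one-line identity provides shears which turn a pattern of
stripes into ever finer stripes. One approximation performs these shears and
undoes them; the other shifts by the width of one stripe in between.
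\end{abstract}

\maketitle

\section{Introduction}

This note concerns the initial value problem
\begin{equation}\label{e:TE}
\begin{cases}
\partial_t\theta+v\cdot\nabla\theta=0 &\text{in } [0,T]\times\R^N,\\
\theta(0,\cdot)=\theta_{in},
\end{cases}
\end{equation}
for a bounded divergence-free field $v$ and a bounded datum $\theta_{in}$. We
call a bounded function $\theta$ a solution if
\begin{equation}\label{e:weak}
\int_0^T\!\!\int_{\R^N}\theta\,(\partial_t\varphi+v\cdot\nabla\varphi)
=-\int_{\R^N}\theta_{in}\,\varphi(0,\cdot)
\qquad\text{for all }\varphi\in C_c^\infty([0,T)\times\R^N).
\end{equation}

Solutions are unique, and stable under approximation of $v$, when $v$ has one
derivative in the Sobolev sense (DiPerna and Lions \cite{DL}) or in the $BV$
sense (Ambrosio \cite{Am}). The examples of Aizenman \cite{Ai} and Depauw
\cite{De} show that boundedness alone is not enough. One might still hope that
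only one solution can be reached by smoothing the field. Ciampa, Crippa and
Spirito \cite{CiCrSp} disproved this with an unbounded field, and De Lellis and
Giri \cite{DG} with a bounded one. We give a short, self-contained proof of the
latter result.

\begin{theorem}\label{t:main}
Fix $d\ge2$, $T>0$ and a standard mollifier $\psi$ on $\R^{d+1}$. One can find
\begin{itemize}
\item[(i)] a time-independent divergence-free field
$v\in L^\infty(\R^{d+1};\R^{d+1})$ with compact support,
\item[(ii)] a datum $\theta_{in}$, which is the indicator function of a
bounded box,
\item[(iii)] divergence-free fields
$v_i',\tilde v_i\in C_c^\infty(\R^{d+1};\R^{d+1})$, $i\ge1$,
\end{itemize}
for which the following holds. Let $\theta_i'$ and $\tilde\theta_i$ be the
classical solutions of \eqref{e:TE} with fields $v_i'$ and $\tilde v_i$ and
with the common datum $\theta_{i,in}:=\theta_{in}*\psi_{1/i}\in C_c^\infty$.
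Then
\begin{itemize}
\item[(a)] $v_i'\to v$, $\tilde v_i\to v$ and $\theta_{i,in}\to\theta_{in}$ in
$L^1$;
\item[(b)] these three sequences are bounded in $L^\infty$;
\item[(c)] $\theta_i'$ and $\tilde\theta_i$ converge weakly in
$L^1([0,T]\times\R^{d+1})$ to solutions $\theta'\neq\tilde\theta$ of
\eqref{e:TE}.
\end{itemize}
In addition, $v_i'$ and $\tilde v_i$ converge to $v$ in $C^\alpha$ and in
$W^{s,p}$ for all $\alpha,s\in(0,1)$ and $p\in[1,\infty)$.
\end{theorem}

The last assertion contains the regularity claimed in \cite{DG}, namely uniform
bounds in $W^{s,p}$ for $p<\frac1s$. The proof also allows a fixed smooth
datum, as in the journal version of \cite{DG}; see Remark~\ref{r:smooth}. As in
that paper, the example comes from a time-dependent one in the plane.

\begin{theorem}\label{t:plane}
Fix $T>0$ and a standard mollifier $\psi$ on $\R^2$. One can find
\begin{itemize}
\item[(i)] a divergence-free field $b\in L^\infty([0,T]\times\R^2;\R^2)$ with
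compact support,
\item[(ii)] a datum $\rho_{in}$, which is the indicator function of a
rectangle,
\item[(iii)] divergence-free fields
$b_i',\tilde b_i\in C_c^\infty([0,T]\times\R^2;\R^2)$, $i\ge1$,
\end{itemize}
such that {\rm(a)}, {\rm(b)} and {\rm(c)} hold with $b$, $\rho$, $\R^2$ in
place of $v$, $\theta$, $\R^{d+1}$.
\end{theorem}

From \cite{DG} we keep the plan of mixing down to a small scale and then
unmixing, and the device, going back to \cite{Ai,De}, of treating time as a
space variable. The proof in \cite{DG} truncates Depauw's discontinuous field
in two ways, identifies the two limits by uniqueness for $BV$ fields, and
reaches smooth fields through Ambrosio's stability theorem and a diagonal
argument. The Sobolev bounds come from fractional interpolation inequalities.
None of these tools is needed here. Our approximating fields are smooth from
the start, their flows are explicit, and the mixing rests on the single
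identity \eqref{e:key}.

The closest later work is that of Colombo, Crippa and Sorella \cite{CoCrSo}.
They refine chessboards by smoothed shears on superexponentially decreasing
scales, and add a field which swaps the two colours at each scale. The ideas of
smoothing shears on sets of summable area and of exchanging two colours are
found there. So is non-selection for $C^\alpha$ fields, for each fixed
$\alpha<1$; see also \cite{GGS}, which includes autonomous fields, and
\cite{HT,Pi} for other non-selection results. Time steps of polynomially
decreasing length were used by Elgindi and Liss \cite{EL}. The action of a
linear shear on a wave vector is classical, and it serves as a local model for
Lipschitz sawtooth shears in \cite{LLT}. What shortens the present proof is
that we reduce a linear shear \emph{modulo the period of the stripes} on which
it acts. This makes the displacement small without changing its effect on the
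stripes, and one translation then suffices to separate the two approximations.

Unlike \cite{DG}, we give no formula for $\theta'$, which is obtained by
compactness. As in \cite{DG}, the approximating fields are not convolutions of
$v$. Non-selection by convolution is proved in \cite{CoCrSo} by a longer
argument, and we do not recover it.

\section{Construction of the periodic fields}

In this section all fields are $\Z^2$-periodic in space. We write
$x^\perp=(-x_2,x_1)$ and $\T^2=\R^2/\Z^2$, and denote by $\{r\}$ the fractional
part of $r$ and by $|A|$ the Lebesgue measure of $A$. Constants $C$ never
depend on the indices $n$ and $i$.

\subsection{Step 1. Shears which refine stripes}
Let $k_1=(1,0)$ and $k_{n+1}=k_n+k_n^\perp$, so that $k_n\in\Z^2$ and
$|k_n|^2=2^{n-1}$. The $n$-th pattern of stripes is
\[
A_n:=\big\{x\in\T^2:\{k_n\cdot x\}<\tfrac12\big\}.
\]
Put $\varepsilon_n=\frac1{20n^2}$. Mollifying $r\mapsto\{r\}$ with an even
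nonnegative kernel at scale $\varepsilon_n$ gives a smooth $1$-periodic
function $\sigma_n$ with
\[
0\le\sigma_n\le1,\qquad |\sigma_n'|\le Cn^2,\qquad
\sigma_n(r)=\{r\}\ \text{ if }\operatorname{dist}(r,\Z)\ge\varepsilon_n .
\]
Define
\[
u_n(x):=-\sigma_n(k_n^\perp\cdot x)\,\frac{k_n}{|k_n|^2},
\qquad S_n(x):=x+u_n(x).
\]
The field $u_n$ is parallel to $k_n$ and constant in that direction. Hence it
is divergence-free, its flow is $x+\tau u_n(x)$, and $S_n$ is an
area-preserving diffeomorphism both of $\R^2$ and of $\T^2$. Since
$k_{n+1}\cdot k_n=|k_n|^2$,
\begin{equation}\label{e:key}
k_{n+1}\cdot S_n(x)=k_n\cdot x+
\big[\,k_n^\perp\cdot x-\sigma_n(k_n^\perp\cdot x)\,\big].
\end{equation}
The bracket is an integer outside
$E_n:=\{x\in\T^2:\operatorname{dist}(k_n^\perp\cdot x,\Z)<\varepsilon_n\}$, and
therefore
\begin{equation}\label{e:refine}
S_n(A_n\setminus E_n)\subset A_{n+1}.
\end{equation}
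Note that $|E_n|=2\varepsilon_n$, because $k_n^\perp$ is a nonzero integer
vector.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \j in {0,1,2} {\fill[gray!50] (\j,0) rectangle ++(0.5,3);}
\foreach \m in {0,1,2} {\foreach \q in {0.3,0.6,0.9}
  {\draw[thick,->] (2,\m+\q) -- ++(-\q,0);}}
\draw (0,0) rectangle (3,3);
\begin{scope}[xshift=4.5cm]
\clip (0,0) rectangle (3,3);
\foreach \j in {0,...,5}
  {\fill[gray!50] (\j,0) -- ++(0.5,0) -- ++(-3,3) -- ++(-0.5,0) -- cycle;}
\end{scope}
\draw (4.5,0) rectangle (7.5,3);
\end{tikzpicture}
\caption{Before smoothing, $S_1$ is the map $x\mapsto(x_1-\{x_2\},x_2)$, which
carries $A_1$ (left) exactly onto $A_2$ (right).}
\end{figure}

\subsection{Step 2. A small shift with a large effect}
Set $X_1=\mathrm{id}$, $X_{i+1}=S_i\circ X_i$, and
\[
h_i:=\frac{k_i}{2|k_i|^2},\qquad F_i(x):=X_i^{-1}\big(X_i(x)+h_i\big).
\]
Let $D_i:=X_i(A_1)\subset\T^2$. By \eqref{e:refine} we have
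$D_{n+1}\setminus A_{n+1}\subset S_n\big((D_n\setminus A_n)\cup E_n\big)$, so by
induction
\[
|D_i\setminus A_i|\le\sum_{n<i}2\varepsilon_n\le\frac{\pi^2}{60}<\frac16 .
\]
Since $k_i\cdot h_i=\frac12$, the sets $A_i+h_i$ and $A_i$ are disjoint. As
$X_i$ preserves area, we get
\[
|F_i(A_1)\cap A_1|=|(D_i+h_i)\cap D_i|\le2\,|D_i\setminus A_i|\le\tfrac13 .
\]
The rectangle $R:=[0,\frac12)\times[0,1)\subset\R^2$ projects bijectively onto
$A_1$. Viewing $F_i$ as a map of the plane, we conclude that
\begin{equation}\label{e:gap}
|F_i(R)\cap R|\le\tfrac13\quad\text{for every }i,
\qquad\text{whereas }|R|=\tfrac12 .
\end{equation}

\subsection{Step 3. The two sequences and their common limit}
By rescaling a bump function, choose
$\zeta_n\in C_c^\infty\big((\frac1{n+1},\frac1n)\big)$ with $\int\zeta_n=1$,
$0\le\zeta_n\le Cn^2$ and $|\zeta_n'|\le Cn^4$. For $(t,x)\in\R\times\R^2$ let
\begin{equation}\label{e:fields}
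\begin{aligned}
\tilde a_i(t,x)&:=\sum_{n<i}\big(\zeta_n(1-t)-\zeta_n(t-1)\big)\,u_n(x),\\
a_i'(t,x)&:=\tilde a_i(t,x)+\zeta_i(1-t)\,h_i .
\end{aligned}
\end{equation}
These fields are smooth and divergence-free, and they vanish for
$t\notin(0,2)$. The flow of $\tilde a_i$ performs in succession the maps
$S_1,\dots,S_{i-1},S_{i-1}^{-1},\dots,S_1^{-1}$. The flow of $a_i'$ does the
same, with a translation by $h_i$ in the middle. Thus:
\begin{itemize}
\item[(F)] From time $0$ to any time $t\ge2$, the flow map of $\tilde a_i$ is
the identity and that of $a_i'$ is $F_i$.
\end{itemize}
Every trajectory has length at most $2\sum_n|k_n|^{-1}<7$, so those which start
in $R$ stay in the disc $B:=\{|x|\le9\}$.

Let $f_n$ denote either the $n$-th summand in \eqref{e:fields} or
$\zeta_n(1-t)h_n$. From $|u_n|,|h_n|\le|k_n|^{-1}$ and $|Du_n|\le Cn^2$ we get
$\|f_n\|_\infty\le Cn^22^{-n/2}$ and $\|D_{t,x}f_n\|_\infty\le Cn^4$. Hence,
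for $0<\alpha<1$,
\[
\|f_n\|_{C^\alpha(\R\times\R^2)}
\le\|f_n\|_\infty+2\|f_n\|_\infty^{1-\alpha}\|D_{t,x}f_n\|_\infty^{\alpha}
\le Cn^4\,2^{-(1-\alpha)n/2}.
\]
This is summable in $n$. So $\tilde a_i$ and $a_i'$ converge to the same field
$a$ in $C^\alpha(\R\times\R^2)$, for every $\alpha\in(0,1)$.

\section{Proofs of Theorems \ref{t:main} and \ref{t:plane}}

Rescaling time, we may assume that $T=4$.

\subsection{Step 4. Cutting off}
A smooth divergence-free planar field $f(t,x)$ equals $\nabla^\perp H$ for a
smooth stream function with $H(t,0)=0$, and integration along rays gives
$H(t,x)=\int_0^1f(t,rx)\cdot x^\perp\,dr$. Fix $\chi\in C_c^\infty(\R^2)$ equal
to $1$ near $B$. The divergence-free field $\nabla^\perp(\chi H)$ is then
\[
Lf(t,x):=\chi(x)f(t,x)+\nabla^\perp\chi(x)\int_0^1f(t,rx)\cdot x^\perp\,dr .
\]
This formula defines a bounded linear operator on $C^\alpha(\R\times\R^2)$.
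Therefore $b_i':=La_i'$ and $\tilde b_i:=L\tilde a_i$ converge to $b:=La$ in
every $C^\alpha$, $\alpha<1$. They are smooth, divergence-free and supported in
$[0,2]\times\operatorname{spt}\chi$. They agree with $a_i'$ and $\tilde a_i$ on
$\R\times B$, so the trajectories starting in $R$ are unchanged and still obey
(F).

\subsection{Step 5. The autonomous fields}
Write the points of $\R^{d+1}$ as $(z,x,w)\in\R\times\R^2\times\R^{d-2}$, and
let $W:=[0,1]^{d-2}$ and $K:=[-1,4]\times B\times W$. Take
$\phi\in C_c^\infty(\R^{d+1})$ equal to $1$ near $K$, and
$\eta\in C_c^\infty(\R^{d-2})$ equal to $1$ on $W$. (If $d=2$, omit $w$, $W$
and $\eta$.) The field
\[
V:=\big(\partial_{x_1}(x_1\phi),\,-\partial_z(x_1\phi),\,0,\dots,0\big)
\]
is smooth, compactly supported and divergence-free, and it equals
$(1,0,\dots,0)$ on $K$. Set
\[
v(z,x,w):=V(z,x,w)+\eta(w)\,\big(0,\,b(z,x),\,0\big),
\]
and define $v_i'$ and $\tilde v_i$ in the same way from $b_i'$ and
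$\tilde b_i$. The latter fields are smooth, divergence-free and supported in a
fixed ball, and they converge to $v$ in every $C^\alpha$, $\alpha<1$. They also
converge in $W^{s,p}$. Indeed, if $f$ is supported in a fixed ball and
$0<s<\alpha$, then
\[
[f]_{W^{s,p}}^p=\int_{\R^{d+1}}\frac{\|f(\cdot+h)-f\|_{L^p}^p}{|h|^{d+1+sp}}\,dh
\le C\|f\|_{C^\alpha}^p\int_{\R^{d+1}}\frac{\min(1,|h|^{\alpha p})}{|h|^{d+1+sp}}\,dh
\le C\|f\|_{C^\alpha}^p .
\]

Let $Q_t:=[t-1,t]\times R\times W$, and let $Y_i'(t,\cdot)$ and
$\tilde Y_i(t,\cdot)$ be the flows of $v_i'$ and $\tilde v_i$. Given
$(z,x,w)\in Q_0$, let $\gamma$ be the trajectory of $b_i'$ which equals $x$ at
all times $\le0$. For $0\le t\le4$ the curve $(z+t,\gamma(z+t),w)$ lies in $K$,
where $v_i'=(1,b_i',0)$, so it is the trajectory of $v_i'$ starting from
$(z,x,w)$. If $t\ge3$, then $z+t\ge2$ and $\gamma(z+t)=F_i(x)$ by (F). The same
holds for $\tilde v_i$, with the identity in place of $F_i$. By \eqref{e:gap},
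\begin{equation}\label{e:sets}
|Y_i'(t,Q_0)\cap Q_t|\le\tfrac13
\quad\text{and}\quad
\tilde Y_i(t,Q_0)=Q_t
\qquad\text{for }3\le t\le4 .
\end{equation}

\subsection{Step 6. Passing to the limit}
Take $\theta_{in}:=\mathbf 1_{Q_0}$. In Theorem~\ref{t:main}, only (c) remains
to be proved. The functions
\[
\vartheta_i'(t,\cdot):=\theta_{in}\circ Y_i'(t,\cdot)^{-1},\qquad
\tilde\vartheta_i(t,\cdot):=\theta_{in}\circ\tilde Y_i(t,\cdot)^{-1}
\]
satisfy \eqref{e:weak} with the fields $v_i'$ and $\tilde v_i$, as one sees by
changing variables along the volume-preserving flows. They take values in
$[0,1]$ and are supported in a fixed compact set. After passing to a
subsequence of the fields and relabelling it, they converge weakly$^*$ in
$L^\infty$, hence weakly in $L^1$, to some $\theta'$ and $\tilde\theta$. Since
the fields converge uniformly, both limits satisfy \eqref{e:weak} with the
field $v$. They are also the weak limits of $\theta_i'$ and $\tilde\theta_i$,
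because for every $t$
\[
\|(\theta_i'-\vartheta_i')(t,\cdot)\|_{L^1}
=\|(\tilde\theta_i-\tilde\vartheta_i)(t,\cdot)\|_{L^1}
=\|\theta_{i,in}-\theta_{in}\|_{L^1}\longrightarrow0 .
\]
Finally, integrate $\vartheta_i'$ and $\tilde\vartheta_i$ over the set
$\{(t,y):3\le t\le4,\ y\in Q_t\}$, use \eqref{e:sets}, and let $i\to\infty$:
\[
\int_3^4\!\!\int_{Q_t}\theta'\le\frac13,
\qquad
\int_3^4\!\!\int_{Q_t}\tilde\theta=\int\theta_{in}=\frac12 .
\]
Hence $\theta'\ne\tilde\theta$, and Theorem~\ref{t:main} is proved.

By (F), Step 4 and \eqref{e:gap}, the flows of $b_i'$ and $\tilde b_i$ satisfy
\eqref{e:sets} with $R$ in place of $Q_0$ and $Q_t$. The argument just given,
with $\rho_{in}:=\mathbf 1_R$, therefore proves Theorem~\ref{t:plane} as
well.\qed

\begin{remark}\label{r:smooth}
Step 6 needs only $0\le\theta_{in}\le\mathbf 1_{Q_0}$ and
$\int\theta_{in}>\frac13$. We may therefore take $\theta_{in}\in C_c^\infty$
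and $\theta_{i,in}=\theta_{in}$ for every $i$, and likewise in
Theorem~\ref{t:plane}.
\end{remark}

\end{document}
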